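\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{Uniqueness in law for stochastic variational inequalities with non-symmetric oblique subgradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic variational inequality
\[
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)\,dt+g(X_t)\,dW_t,\qquad X_0=x_0,
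\]
where $\varphi$ is any proper l.s.c.\ convex function whose domain has interior points. The H\"older continuous matrix $H$ has positive definite symmetric part but need not be symmetric, so pathwise uniqueness may fail. For bounded measurable $f$ and continuous nondegenerate $g$, we prove uniqueness in law, in every dimension and for every $x_0\in\Dom\varphi$. No regularity of the boundary and no growth condition on $\varphi$ are assumed. An example shows that, unlike in the monotone theory, uniqueness can fail for $x_0\in\overline{\Dom\varphi}$. The starting point of the proof is a deterministic oscillation estimate for the Skorohod problem.
\end{abstract}

\section{Introduction}

Reflected stochastic equations go back to Skorohod \cite{Sk}. Tanaka \cite{Ta} solved them in convex sets with normal reflection, and C\'epa \cite{Ce} and R\u{a}\c{s}canu \cite{Ra} replaced the normal cone by a maximal monotone operator. Thanks to monotonicity, this theory needs no smoothness of the boundary. Oblique reflection was treated in smooth domains by Stroock and Varadhan \cite{SV1} and by Lions and Sznitman \cite{LS}, and in certain nonsmooth domains by Dupuis and Ishii \cite{DI}. Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR} joined the two subjects in the equation
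\begin{equation}\label{svi}
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)\,dt+g(X_t)\,dW_t,\qquad X_0=x_0 .
\end{equation}
They proved strong existence and uniqueness for Lipschitz $f$ and $g$, for a class of potentials that are locally bounded on their domain, and for a \emph{symmetric} positive definite $H$ of class $C^2_b$. Symmetry is essential there: $H^{-1}$ serves as a metric in which the subdifferential term is monotone again.

Symmetry is also a real restriction. In the plane it excludes a fixed rotation of the normal, which is the simplest oblique field. Without symmetry, pathwise uniqueness can fail: after one column is rescaled, the reflection matrices in the counterexample of Bass and Burdzy \cite{BB} have positive definite symmetric part. The natural question is therefore uniqueness in law. It has been answered for reflected Brownian motion in wedges \cite{VW}, smooth cones \cite{KW}, orthants \cite{TW} and polyhedra \cite{DW}. For variable coefficients, Costantini and Kurtz treated domains with one singular point \cite{CK1} and piecewise smooth planar domains \cite{CK2}. In these works the singular part of the boundary is given in advance and has a simple structure. A convex set, however, may have dense corners and non-polyhedral tangent cones, and a convex potential may behave differently at every scale.

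We prove that none of this structure is needed. If the symmetric part of $H$ is positive definite and the noise is nondegenerate, then \eqref{svi} has at most one solution in law for \emph{every} convex potential with a domain of nonempty interior and every $x_0\in\Dom\varphi$ (Theorem \ref{main}). A solution exists if the domain is bounded or $\varphi$ belongs to the class of \cite{GRR}. The restriction on $x_0$ cannot be removed. An arbitrarily small antisymmetric part of $H$ can produce a continuum of laws from a boundary point where $\varphi=+\infty$ (Proposition \ref{counter}).

The proof constructs a candidate $u$ for the resolvent and considers the closed set $\Sigma$ where It\^o's formula for $u$ may fail. Baire's theorem gives a point near which $\Sigma$ is almost parallel to an edge of the tangent cone. Near that point we compare the oscillation of $u$ at a small scale with the number of visits to $\Sigma$ at the same scale, and conclude that $\Sigma$ is removable. The drift may overwhelm the noise at some scales, but we show that such scales are rare at the points that the process actually visits.

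Several ideas come from earlier work. The estimate at a vertex plays the role of the Krein--Rutman argument of \cite{KW,TW} and of the reverse ergodic theorem of \cite{CK1}. The special role of codimension two goes back to Reiman and Williams \cite{RW}. The oscillation estimate is modelled on that of Bernard and El Kharroubi \cite{BK} for the orthant. We also use Kurtz's time change \cite{Ku}, Caffarelli's compactness method \cite{Ca}, Cherny's conditioning argument \cite{Ch}, mirror coupling, and a dimension reduction in the manner of Federer.

Section 2 treats the deterministic Skorohod problem. Section 3 contains the main theorem and the counterexample. The Annex collects the a priori estimates and the results quoted from the literature.

\section{Generalized convex Skorohod problem with non-symmetric oblique subgradients}

\subsection{Notations. Hypotheses}

We assume throughout:
\begin{itemize}
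\item[(H1)] $\varphi:\R^d\to\,]-\infty,+\infty]$ is proper, l.s.c.\ and convex, and $D=\overline{\Dom\varphi}$ has interior points.
\item[(H2)] $H:\R^d\to\R^{d\times d}$ is locally H\"older with exponent $\alpha\in\,]0,1]$, and $\|H(x)\|\le c$, $\ip{H(x)v}{v}\ge |v|^2/c$ for some $c\ge1$.
\end{itemize}
Balls are closed, $N_D(x)$ is the outer normal cone, $\varphi_\eps$ is the Moreau envelope and $J_\eps=I-\eps\nabla\varphi_\eps$. We write $|k|_{[s,t]}$ for total variation and $|k|_t=|k|_{[0,t]}$. The letters $C$ and $c'$ denote large and small positive constants.

\begin{definition}
Let $m$ be continuous with $m_0=0$. A pair $(x,k)$ of continuous functions, with $k$ of locally bounded variation and $k_0=0$, is a solution with input $m$ if $x_t+\int_0^tH(x)\,dk=x_0+m_t$ and
\begin{equation}\label{vi}
\int_s^t\ip{z-x}{dk}+\int_s^t\varphi(x_r)\,dr\le (t-s)\varphi(z),\qquad s\le t,\ z\in\Dom\varphi .
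\end{equation}
\end{definition}

By differentiation of measures, \eqref{vi} means that $dk=\xi\,dt+n\,dl$, where $\xi_t\in\partial\varphi(x_t)$, the measure $dl$ is singular and $n_t\in N_D(x_t)$. So the notion is local and agrees with that of \cite{GRR}. If $n\in N_D(y)$, then $J_\eps(y+n)\to y$ and $\eps\nabla\varphi_\eps(y+n)\to n$. Hence the bounds \eqref{cone} and (C1) below, stated for subgradients, also hold for the measure $dk$, with $L\,dt$ in place of $L$.

The strength of the drift near $x$ at scale $r$ is measured by $\varkappa(x,r)=|x-J_{r^2}x|/r$. We call the scale $r$ \emph{$\kappa$-good} at $x$ if $\varkappa(x,r)\le\kappa$. In that case $\varphi$ has a subgradient of norm at most $\kappa/r$ at the point $J_{r^2}x\in B(x,\kappa r)$. Conversely, since $I-J_\eps$ is $1$-Lipschitz,
\begin{equation}\label{kap}
r\varkappa(x,r)\le|x-y|+r^2|\xi|\qquad\text{for all }(y,\xi)\in\partial\varphi .
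\end{equation}
The state space of the diffusion will be
\[
D_*=\{x:\ \liminf_{r\to0}\varkappa(x,r)<\infty\}\subset D .
\]
It contains $\Dom\varphi$, because $\varkappa(x,r)^2\le\varphi(x)-\varphi(J_{r^2}x)$. It equals $D$ if $|\nabla\varphi|\le C/\dist(\cdot,\partial D)$ a.e.\ in $D$, as for logarithmic barriers.

We write $(\varphi_n,H_n)\to(\varphi,H)$ if all these data satisfy (H1) and (H2) with the same $c$, $\varphi_n$ epi-converges to $\varphi$, and $H_n\to H$ locally uniformly. Then the envelopes and resolvents converge locally uniformly, and each point of the graph of $\partial\varphi$ is a limit of points of the graphs of $\partial\varphi_n$. Any sequence of potentials whose resolvents $J_1$ are bounded at the origin has, up to additive constants, a subsequence that epi-converges to a proper function. See \cite[Chapters 7 and 12]{VA}.

\subsection{Oscillation estimate and compactness}

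\begin{lemma}\label{minimax}
Let $N\ne\{0\}$ be a closed convex cone containing no line, and let $H_0$ be a constant matrix satisfying (H2). Then some $n$ in the relative interior of $N$ satisfies $\ip{n}{H_0\xi}>0$ for all $\xi\in N\setminus\{0\}$.
\end{lemma}

\begin{proof}
On a compact convex base of $N$, the minimax theorem gives $\max_n\min_\xi\ip n{H_0\xi}=\min_\xi\max_n\ip n{H_0\xi}\ge\min_\xi\ip\xi{H_0\xi}>0$. The inequality survives a small perturbation of $n$.
\end{proof}

Fix a closed convex cone $\mathcal C$ and a unit vector $e\in\Int\mathcal C$. Let $\mathcal K$ be the family of closed convex sets $E\neq\emptyset,\R^d$ with $E+\mathcal C\subset E$. They are the epigraphs of uniformly Lipschitz convex functions on $e^\perp$, and we use locally uniform convergence of these functions.

A \emph{ladder over $E$} is a closed family $\mathcal E\subset\mathcal K$, totally ordered by inclusion and with least element $E$, such that every point outside $E$ lies on the boundary of a member. Let $N_{\mathcal E}(x)$ be the union of the nested cones $N_{E'}(x)$, $x\in E'\in\mathcal E$, and $\{0\}$. A \emph{trajectory} is a curve $x_s=x_0+\mu_se-H_0k_s$ with $\mu,k$ Lipschitz and
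\[
\dot\mu\ge0,\qquad \dot k\in N_{\mathcal E}(x),\qquad\dot\mu-\ip e{\dot k}=1\quad\text{a.e.}
\]
If $E_n\to E$, then ladders over $E_n$ have a subsequence converging, in the sense of Kuratowski, to a ladder over $E$. Limits of normals are normals, and the cones $N_{\mathcal E}(x)$ are convex. Trajectories are uniformly Lipschitz, so their limits are trajectories.

If the curve stays in $E$ and $\dot k\in N_E(x)$, then $\ip{\dot x}{\dot k}=0$ a.e. Thus
\begin{equation}\label{slide}
\ip{H_0\dot k}{\dot k}=\dot\mu\ip e{\dot k}\le0,\qquad\text{and so }\dot k=0 .
\end{equation}

\begin{lemma}\label{ladder}
A trajectory that starts in $E$ cannot stay outside $\Int E$ on an interval $[0,s_1]$ with $s_1>0$.
\end{lemma}

\begin{proof}
Call a counterexample a bad triple $(\mathcal E,E,x)$, and normalize $x_0=0$. Dilating it and passing to the limit gives a bad triple with $s_1=1$ in which $E$ is replaced by its tangent cone at $0$. By compactness, among these conical bad triples there is one whose cone $T$ maximizes the volume of $T\cap B(0,1)$.

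If $x$ stayed in $T$, then \eqref{slide} would give $x_s=se\in\Int T$. So $x_t\notin T$ for some $t$. Choose $\eps>0$ with $z=x_t+\eps e\notin T$, and $E'\in\mathcal E$ with $z\in\partial E'$. Then $x_t\notin E'$. Let $s$ be the last time before $t$ at which $x\in E'$. The members containing $E'$, together with the curve on $[s,t]$, form a bad triple. The tangent cone $T'$ of $E'$ at $x_s$ contains $T$, since $E'$ contains the cone $T$. By maximality, $T'=T$.

If $s=0$, this gives $z\in T$, which is false. If $s>0$, it gives $-x_s\in T$, because $0\in E'$. Now $\dot k$ takes its values in the polar cone of $T$. With $n$ given by Lemma \ref{minimax} for that cone,
\[
\ip n{\dot x}=\dot\mu\ip ne-\ip n{H_0\dot k}<0\quad\text{a.e.}
\]
Hence $\ip n{-x_s}>0$, which contradicts $-x_s\in T$.
\end{proof}

\begin{proposition}\label{osc}
For every $\eps_0>0$ there are $C,\eta>0$, depending only on $\mathcal C,e,c,\eps_0$, with the following property. Let $\varphi$ be nonincreasing in the directions of $\mathcal C$, and let $(x,k)$ be a solution with $\|H(x_s)-H(x_0)\|\le\eta$ on $[0,t]$. Then, for every $(y,\xi)\in\partial\varphi$ and every continuous nondecreasing $\mu$ with $\mu_0=0$,
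\[
|k|_t\le C\big(|x_0-y|+t|\xi|+\sup_{s\le t}|m_s-\mu_se|\big)+\eps_0\mu_t .
\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples with $C=n$ and $\eta=1/n$. Note that $d|k|\le-C'\ip e{dk}$, with $C'$ depending only on $\mathcal C$ and $e$. After scaling space and time, we may assume that $t=1$, $\mu^n_1-\ip e{k^n_1}=1$, $y_n=0$ and $\varphi_n(0)=0$. Then $x^n_0$, $\xi_n$ and $m^n-\mu^ne$ tend to $0$, while $-\ip e{k^n_1}\ge c'$. We may also assume $H_n(x^n_0)\to H_0$.

Take the sets $\{\varphi_n\le\lambda\}$, $\lambda\ge0$, and, if $D_n\ne\R^d$, the sets $D_n-\lambda e$, $\lambda\ge0$. They form a ladder over $E_n=\{\varphi_n\le0\}$, and $dk^n$ is normal to this ladder whenever $x^n\notin E_n$. Reparametrize by $\mu^n-\ip e{k^n}$ and pass to a subsequence. We obtain a ladder over a set $E\ni0$ and a curve $x=\mu e-H_0k$ with $k_1\neq0$, which is a trajectory wherever it is outside $E$.

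Applied at a last exit time, Lemma \ref{ladder} shows that $x$ never leaves $E$. For $z_n\in E_n$, \eqref{vi} and the bound $\varphi_n\ge\ip{\xi_n}{\cdot}$ give $\int\ip{z_n-x^n}{dk^n}\le C|\xi_n|\to0$ on every interval. So $\dot k\in N_E(x)$, and \eqref{slide} yields $k=0$, a contradiction.
\end{proof}

\begin{definition}
A \emph{chart} is a ball $U$, together with unit vectors $e,\nu$ and constants $c_0\in\,]0,1[$, $C_0$ and $L$, with the following properties. Put $\ell=\ip\nu\cdot$, and let $\mathcal C$ be the cone generated by $B(e,c_0)$. We require $\ell(e)\ge c_0$ and, for all $(y,\xi)\in\partial\varphi$ with $y\in U$:
\begin{itemize}
\item[(C1)] $-\ell(H(y)\xi)\ge c_0|\xi|-L$;
\item[(C2)] $\varphi(y+v)\le\varphi(y)+L|v|$ whenever $v\in\mathcal C$ and $y+v\in U$;
\item[(C3)] for every solution that stays in $U$ on $[s,t]$, and every continuous nondecreasing $\mu$ with $\mu_s=0$,
\[
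|k|_{[s,t]}\le C_0\big(|x_s-y|+(t-s)(|\xi|+L)+\sup_{r\in[s,t]}|m_r-m_s-\mu_re|\big)+\tfrac{c_0}{4c}\mu_t .
\]
\end{itemize}
We always shrink $U$ so that $L\operatorname{diam}U$ is small in terms of $d$, $c$ and $c_0$.
\end{definition}

\begin{lemma}\label{chart}
Let $(\varphi_n,H_n)\to(\varphi,H)$, $x_0\in D$ and $N=N_D(x_0)$. For every $\eta>0$ there are a ball $U$ around $x_0$ and a constant $L$ such that, for large $n$,
\begin{equation}\label{cone}
\dist(\xi,N)\le\eta|\xi|+L,\qquad\xi\in\partial\varphi_n(U).
\end{equation}
Some ball around $x_0$ is a chart for all large $n$, with the same vectors and constants. If $x_0\in\partial D$, one can take $-\nu$ in the relative interior of $N$.
\end{lemma}

\begin{proof}
Suppose that $\xi_j\in\partial\varphi_{n_j}(y_j)$, where $y_j\to x_0$, $n_j\to\infty$ and $|\xi_j|\to\infty$. By monotonicity, all limit points of $\xi_j/|\xi_j|$ lie in $N$. This proves \eqref{cone}.

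If $x_0\in\Int D$, the subgradients are bounded and any $\nu=e$ will do. Otherwise, take $-\nu$ from Lemma \ref{minimax}, and take $e$ and $c_0$ so that $B(e,c_0)$ lies in the interior of the polar cone of $N$. For small $\eta$, \eqref{cone} gives (C1), and it gives $\ip\xi v\le L|v|$ for $v\in\mathcal C$.

Let $\psi_n$ be the supremum of the affine minorants of $\varphi_n$ that touch it in $U$. It coincides with $\varphi_n$ on a smaller ball, as one sees by using the minorants at $J_\eps y$ and letting $\eps\to0$. This gives (C2). Moreover, $\psi_n-L'\ip e\cdot$ is nonincreasing along $\mathcal C$ when $L'$ is a suitable multiple of $L$. Proposition \ref{osc}, applied to this function, gives (C3).
\end{proof}

If $H\equiv H(x_0)$ and $\partial\varphi$ takes its values in $N$, the same proof shows that $\R^d$ is a chart, with $L=0$.

\begin{proposition}\label{comp}
Let $(\varphi_n,H_n)\to(\varphi,H)$. Assume that $D$ is bounded, or that the $n$-th data have charts exhausting $\R^d$ with $C_0$ and $L$ bounded. Let $(x^n,k^n)$ be solutions with $x^n_0\to x_0\in D$ and with inputs converging locally uniformly to $m$. Then a subsequence converges locally uniformly to a solution for $(\varphi,H,m)$.
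\end{proposition}

\begin{proof}
In the parameter $s=t+|k^n|_t$, the triples $(t,k^n,x^n)$ are equicontinuous. Let $(t(s),\hat k,\hat x)$ be a limit. The equation passes to the limit. So does \eqref{vi}: minorize $\varphi_n$ by its envelope, and then let the parameter of the envelope tend to $0$. It remains to show that $t(\cdot)$ is strictly increasing and unbounded.

Suppose $t(\cdot)$ is constant on $[s_0,s_1]$, with $s_0$ minimal. Then $\hat x(s_0)\in D$: either $s_0=0$, or $\varphi(\hat x)$ is finite at times just before $s_0$. Take a chart at $\hat x(s_0)$ and move $s_1$ close to $s_0$. Then (C3) gives $s_1-s_0\le C_0|\hat x(s_0)-y|$ for all nearby $y\in\Dom\partial\varphi$, which is absurd.

Suppose $t(\cdot)$ is bounded. If $D$ is bounded, the same argument applies at a limit point of $\hat x(s)$ as $s\to\infty$. In the other case, (C3) on $[0,s]$ bounds $s$.
\end{proof}

\section{SVI with oblique subgradients}

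\subsection{Notations. Hypotheses}

We add the following assumption.
\begin{itemize}
\item[(H3)] $f$ is bounded and Borel, $g$ is continuous, and $c^{-1}I\le a:=gg^*\le cI$.
\end{itemize}

\begin{definition}
A weak solution of \eqref{svi} is a triple $(X,K,M)$ of continuous adapted processes on a stochastic basis satisfying the usual conditions, such that $M$ is a martingale with $M_0=0$ and $d\langle M\rangle=a(X)\,dt$, and $(X,K)$ is a.s.\ a solution with input $M+\int_0^\cdot f(s,X_s)\,ds$.
\end{definition}

On an extension of the basis, $M=\int g(X)\,dW$. By Krylov's estimate (Section 4.1), $X$ spends no time in Lebesgue null sets. Hence $1_{\Int D}(X)\,dK=\nabla\varphi(X)\,dt$. Integrating $1_{\Int D}(X)$ against the equation shows that $M$ and $K$ are functionals of $X$. By Girsanov's theorem we may, and do, assume $f=0$ in all proofs.

Conditioning a solution at a stopping time gives, almost surely, a solution. Proposition \ref{comp} has the following consequence when also $a_n\to a$ locally uniformly: weak solutions for the $n$-th data are tight, and their limits are weak solutions.

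Let $v$ be bounded and continuous on $D_*\cap B$, where $B$ is a ball, and let $\tau_B$ be the exit time from $\Int B$. We say that $v$ has \emph{defect at most $\eta$} in $B$ if, from every $y\in D_*\cap B$, there starts \emph{some} solution such that
\[
|\E v(X_\sigma)-v(y)|\le\eta\qquad\text{for all stopping times }\sigma\le\tau_B .
\]
This makes sense because solutions stay in $D_*$ (Lemma \ref{tame}). Oscillations are always taken over subsets of $D_*$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] For every $x_0\in D_*$, and in particular for every $x_0\in\Dom\varphi$, all weak solutions of \eqref{svi} have the same law.
\item[(ii)] If $D$ is bounded, a weak solution exists for every $x_0\in D$.
\item[(iii)] Every weak solution lies in $D_*$ at all times $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (iii) is in Lemma \ref{tame}. Part (ii) follows from Proposition \ref{comp}, applied to the equations with potentials $\varphi_\eps$.

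We prove (i) by induction on $d\ge2$. The case $d=1$ reduces to $d=2$ by adding an independent Brownian coordinate. The induction uses dimension one only for constant $H$ and $g$, where uniqueness follows from monotonicity. Until Step 7 the set $D$ is bounded.

\step{Step 1. The singular set.}
Fix $\lambda>0$ and a bounded continuous function $\phi$. The equation with potential $\varphi_\eps$ is well posed. Put $u_\eps(x)=\E_x\int_0^\infty e^{-\lambda t}\phi(X^\eps_t)\,dt$. By Lemma \ref{exit}, $u_\eps$ has defect at most $C\rho^2$ in small balls of radius $\rho$. By Lemma \ref{limit}, a subsequence converges to a bounded continuous function $u$ on $D_*$. Passing to the limit, we see that from every point of $D_*$ there starts a solution along which
\[
Y_t=u(X_t)+\int_0^t(\phi-\lambda u)(X_s)\,ds
\]
is a martingale. In particular, $u$ has defect at most $C\rho^2$ in small balls of radius $\rho$.

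Call a point of $D$ \emph{regular} if it is the centre of a ball $B$ such that $Y_{\cdot\wedge\tau_B}$ is a martingale along \emph{every} solution starting in $D_*\cap B$. Interior points are regular, by uniqueness for bounded drifts. The non-regular points form a closed set $\Sigma\subset\partial D$. By finite coverings and continuity, along every solution $Y$ is a martingale from any stopping time up to the next visit to $\Sigma$. We shall prove that $\Sigma=\emptyset$.

\step{Step 2. Choice of a point, and decomposition of the path.}
Suppose $\Sigma\ne\emptyset$. The map $x\mapsto N_D(x)\cap B(0,1)$ is upper semicontinuous. By Fort's theorem, its restriction to $\Sigma$ is continuous at some point, which we now denote by $x_0$. Put
\[
N=N_D(x_0),\quad S=N^\perp,\quad d'=\dim N,\quad H_0=H(x_0),\quad a_0=a(x_0).
\]
Take a chart at $x_0$ as in Lemma \ref{chart}. After decreasing $c_0$, we have $\ell(z)\ge c_0|z|$ for all $z\in S^\perp$ in the polar cone of $N$. For every $\eta>0$ and all $x,x'\in\Sigma$ close enough to $x_0$, continuity gives
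\begin{equation}\label{flatS}
\ell(y-x)\ge-\eta|y-x|\quad(y\in D),\qquad\text{hence}\qquad|\ell(x'-x)|\le\eta|x'-x| .
\end{equation}
Let $C_*$ be the constant of Lemma \ref{tame}, and set
\[
\mathcal T_q=\Big\{x:\ \sum_{j=1}^n\varkappa(x,2^{-j})\le C_*n+q\ \text{ for all }n\Big\}.
\]
Fix $\kappa_0\ge2C_*$, large enough for Proposition \ref{vertex}.

We shall find a ball $B_0$ around $x_0$, independent of $q$, such that $\E Y_\tau=Y_0$ for every solution starting in $B_0\cap\Int D$ and every bounded stopping time $\tau\le\tau_{B_0}$. This makes $x_0$ regular, which is a contradiction. Indeed, for another starting point one conditions at a time $s$ with $X_s\in\Int D$ a.s., and lets $s\to0$.

By Lemma \ref{tame}, the points of $\Sigma$ visited before $\tau$ lie in $\mathcal T_q$ for some random $q$. So we may fix $q$ and stop $\tau$ at the first entrance into $\Sigma\setminus\mathcal T_q$.

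Choose a Borel radius $\rho(x)$, bounded below on $\Sigma\cap\mathcal T_q$. Let $\sigma_1$ be the first visit to $\Sigma$. Given $\sigma_i<\tau$, put $x_i=X_{\sigma_i}$, let $\sigma_i'$ be the next exit from $B(x_i,\rho(x_i))$, and let $\sigma_{i+1}$ be the first visit to $\Sigma$ from time $\sigma_i'$ on. By Step 1,
\begin{equation}\label{sum}
|\E Y_\tau-Y_0|\le\E\sum_{\sigma_i<\tau}|\Delta_i|,\qquad\Delta_i=\E[Y_{\sigma_i'\wedge\tau}-Y_{\sigma_i}\mid\mathcal F_{\sigma_i}].
\end{equation}
Lemma \ref{exit} gives $|\Delta_i|\le\osc_{B(x_i,\rho)}u+C\rho^2$.

Let $\pi(x,\rho,\rho')$ be the infimum, over solutions starting at $x$, of the probability that the path, after leaving $B(x,\rho)$, reaches distance $\rho'$ from $x$ before it returns to $\Sigma$. For $d'\ge2$ we shall find $\rho'>0$ such that, for every $\eps>0$, the radii can be chosen with
\begin{equation}\label{crit}
\osc_{B(x,\rho)}u+\rho^2\le\eps\,\pi(x,\rho,\rho'),\qquad x\in\Sigma\cap\mathcal T_q\cap B_0 .
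\end{equation}
This suffices. The right side of \eqref{sum} is then at most $C\eps$ times the expected number of $i$ with $\sigma_i<\tau$ for which $X$ moves by $\rho'$ during $[\sigma_i,\sigma_{i+1}]$. That number has expectation at most $1+C\E\tau/\rho'^2+C\E|K|_\tau/\rho'$, whatever the radii.

\step{Step 3. The case $d'=d$.}
Here $\ell(y-x_0)\ge c_0|y-x_0|$ on $D$. By \eqref{flatS}, $x_0$ is isolated in $\Sigma$. By Step 1, Proposition \ref{vertex} applies at $x_0$ to a multiple of $u$, with a small fixed $R$. If $x_0\in\mathcal T_q$, infinitely many dyadic scales are $\kappa_0$-good at $x_0$. Therefore $\osc_{B(x_0,\rho)}u+\rho=o(p(\rho,R))$ as $\rho\to0$. Since $\pi(x_0,\rho,R)\ge p(c_0\rho,R)\ge c'p(\rho,R)$, we obtain \eqref{crit}.

\step{Step 4. Windows and blow-up limits for $d'<d$.}
We shall choose, in this order, large numbers $\kappa_1\ge\kappa_0$, $n_*$ and $j_*$, and then $B_0$. Let $\Lambda(\cdot)$ be as in Lemma \ref{hit}. Let $\Lambda_1$ be a large fixed multiple of $\kappa_1$, and put $\Lambda_2=\Lambda(\Lambda_1)$. Constants $C_1$ may depend on $\kappa_1$, but not on $n_*$.

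For $x\in\mathcal T_q$, let $j_0$ be the first $j\ge j_*$ such that $2^{-j}$ is $\kappa_1$-good. Let $j_{i+1}$ be the first such $j\ge j_i+n_*$. The pairs $(r,R)=(2^{-j_{i+1}},2^{-j_i})$ are called \emph{windows}. A window is \emph{short} if $j_{i+1}-j_i\le2n_*$. In any other window, at least half of the scales are not $\kappa_1$-good. Hence, for $j_*\le J'\le J$, the short windows contained in $[J',J]$ cover this interval up to a length of at most
\begin{equation}\label{uncov}
2(C_*J+q)/\kappa_1+2n_* .
\end{equation}

Take points $x_n\in\Sigma$ tending to $x_0$, and short windows $(rR_n,R_n)$ at $x_n$ with $R_n\to0$. Let $v_n$ have oscillation at most $1$, and defect tending to $0$, in $B(x_n,\Lambda_1R_n)$. Rescale space by $y\mapsto(y-x_n)/R_n$ and time by $R_n^{-2}$.

Since $R_n$ is good, a subsequence of the rescaled data converges to a \emph{model} $(\bar\varphi,H_0,a_0)$, for which the scales $1$ and $r$ are $\kappa_1$-good at $0$. By \eqref{cone}, $\partial\bar\varphi$ takes its values in $N$. So $\bar\varphi$ is invariant along $S$, its domain $\bar D$ has interior points, and $\R^d$ is a chart with $L=0$. By the choice of $x_0$, $\bar D$ lies in the polar cone of $N$. By Lemma \ref{limit} we may assume that the $v_n$, shifted by constants, converge to a function $v$. We need three facts.

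(a) \emph{The model has uniqueness in law.} The projection $Z$ of $X$ on $S^\perp$ solves a $d'$-dimensional equation, whose matrix is the compression of $H_0$. By induction, $Z$, $K$ and the projected noise have a unique joint law. The full noise is a linear function of the projected noise and an independent Brownian motion. Conditioning on that Brownian motion leaves $Z$ a solution, so $Z$ is independent of it. This proves (a). Consequently $v(X)$, stopped on leaving $B(0,\Lambda_1/2)$, is a martingale along every solution of the model.

(b) \emph{In $B(0,2)$, the first and second derivatives of $v$ along $S$ are bounded by $C_1$.} Let $X$ start at $y\in B(0,\lambda')$, where $\lambda'\ge\kappa_1$, and let $w\in S$ with $|w|\le1$. Let $\beta=\ip{a_0^{-1}w}M/\ip{a_0^{-1}w}w$, stopped when it reaches $1/2$. Then $X+(1-2\beta)w$ is a solution starting at $y+w$, with the same $K$ and with mirrored noise $M-2\beta w$. By (C3), both solutions stay in $B(0,C\lambda')$ until $|M_t|\vee t=1$. They fail to meet by that time with probability at most $C|w|$. So $|v(y+w)-v(y)|\le C|w|$. Applying the same argument to $v(\cdot+w)-v$ bounds the second differences.

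(c) \emph{In the rescaled variables,} $\limsup_n\osc_{B(0,\Lambda_1r)}v_n\le\osc_{B(0,\Lambda_2r)}v$. This follows from Lemma \ref{fat}, applied to $\pm v_n$ at scale $r$. It shows that the extreme values on the smaller ball are matched, up to any $\eps$, at points of the larger ball where the rescaled potentials stay bounded. Limits of such points lie in $\Dom\bar\varphi$, where $v_n$ converges to $v$.

Finally, put $O(\rho)=\osc_{B(x,\Lambda_1\rho)}u+\rho$. The defect of $u/O(\rho)$ in this ball is at most $C_1\rho$.

\step{Step 5. The case $2\le d'<d$.}
Let $Q(x,r)$ be the ball of Lemma \ref{hit} with $\kappa=\kappa_1$. Let $P(r,R)$ be the infimum, over solutions starting in $Q(x,r)$, of the probability of hitting $Q(x,R)$ before $\Sigma$. This function is supermultiplicative. We claim that, for $x\in\Sigma$ near $x_0$ and $R$ small,
\begin{align}
P(r,R)&\ge (r/R)^2/C_1&&\text{in every window},\label{crude}\\
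O(r)&\le C_12^{-\gamma G}P(r,R)\,O(R)&&\text{in every short window}.\label{gain}
\end{align}
Here $G$ is the number of $\kappa_0$-good dyadic scales in the window, and $\gamma\in\,]0,1]$ comes from Proposition \ref{vertex}. It does not depend on $\kappa_1$ or $n_*$.

For \eqref{crude}, let $w=\ell(X-x)-\eta_0|X-x|$ with $\eta_0$ small and fixed. By (C1) and It\^o's formula, $w^2$ is a submartingale as long as $w>0$. Initially $w\ge r/2$. So the path reaches $|X-x|=R$ with $w>0$ with probability at least $(r/2R)^2$. By Lemma \ref{hit} it then hits $Q(x,R)$ with probability at least $1/C_1$, while staying in $B(x,\Lambda_1R)\cap\{\ell(\cdot-x)>\eta_0R/2\}$. By \eqref{flatS}, it avoids $\Sigma$ throughout.

To prove \eqref{gain}, consider a blow-up with $v_n=u/O(R_n)$ and $G$ fixed. Let $\tilde v$ be the restriction of $v$ to $S^\perp$. Any solution $Z$ of the projected equation lifts to a solution $X$ of the model with $X_0=Z_0$. Until $\ell(Z)$ reaches a level $s\le c_0$, Lemma \ref{exit} and its proof give $\E\sup|X-X_0|\le Cs$. By (a) and (b),
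\[
|\E\tilde v(Z_\sigma)-\tilde v(Z_0)|\le C_1s
\]
for all stopping times $\sigma$ before that level is reached. So Proposition \ref{vertex} applies in $S^\perp$ to $\tilde v/C_1$, with $R=c_0$. Using (b) once more, together with \eqref{plow}, we get
\begin{equation}\label{model}
\osc_{B(0,\Lambda_2r)}v+r\le C_12^{-\gamma G}p(r,1).
\end{equation}

Now start the model in $Q(0,r)$. Let $\sigma$ be the exit time of $\ell(X)$ from $]0,1[$, and let $p=\PP(\ell(X_\sigma)=1)\ge p(r,1)$. It\^o's formula for $\ell$ and $\ell^2$ gives $\E|K|_\sigma+\E\sigma\le Cp$. By Chebyshev's inequality, $X$ reaches level $1$ inside a fixed ball with probability at least $p/2$. By Lemma \ref{hit}, it enters $\Int Q(0,1)$ while $\ell(X)>0$ with probability at least $p/C_1$.

This event is open in path space. By \eqref{flatS}, paths close to one in this event avoid the rescaled set $\Sigma$ when $n$ is large. Hence $\liminf_nP(rR_n,R_n)\ge p(r,1)/C_1$. Together with (c) and \eqref{model}, this shows that no sequence can violate \eqref{gain}, provided $C_1$ is large enough. Short windows have only finitely many ratios $r/R$, so \eqref{gain} is proved.

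Multiply these estimates over the windows from $j_0$ to $J=j_i$, using $O(r)\le O(R)$ in those that are not short. At least $J/2-q$ of the first $J$ scales are $\kappa_0$-good. By \eqref{uncov},
\[
\log_2\frac{O(2^{-J})}{P(2^{-J},2^{-j_0})}\le C_q+J\Big(\frac{\log_2C_1}{n_*}+\frac{6C_*}{\kappa_1}-\frac\gamma2\Big).
\]
Choose $\kappa_1$, and then $n_*$, so that the bracket is negative. On $\mathcal T_q$ each $j_i$ is bounded in terms of $q$ and $i$, and $j_i\ge in_*$. By Lemma \ref{hit}, a solution starting at $x$ hits $Q(x,2^{-J})$ before leaving $B(x,\Lambda_12^{-J})$ with probability at least $1/C_1$. This gives \eqref{crit}, with $\rho=\Lambda_12^{-j_i}$ for a large $i$, and $\rho'=\inf_{\mathcal T_q}2^{-j_0}$.

\step{Step 6. The case $d'=1$.}
Now $N=-\R_+\nu$. The oscillation of $u$ is no longer small enough for \eqref{crit}, and we have to subtract linear functions. Put $\gamma_0=H_0\nu$, and identify vectors $b$ with linear forms.

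\smallskip\noindent\emph{(6a) One window.} There is $\eta>0$ with the following property. Let $(r,R)$ be a short window at $x\in\Sigma$, and let $|x-x_0|+R+|\gamma'-\gamma_0|\le\eta$. Suppose that a function $w$ has oscillation at most $1$ and defect at most $\eta$ in $B(x,\Lambda_1R)$. Then there is $b\perp\gamma'$ with
\begin{equation}\label{excess}
|b|\le C_1/R,\qquad\osc_{B(x,\Lambda_1r)}(w-b)\le C_1(r/R)^2 .
\end{equation}

It suffices to prove this for the limit $v$ of a blow-up, with $\gamma'=\gamma_0$, $R=1$ and $\Lambda_2$ in place of $\Lambda_1$. Indeed, by \eqref{cone} and Lemma \ref{exit}, a fixed $b\perp\gamma_0$ has defect tending to $0$ along the blow-up, so (c) applies to $v_n-b$.

Let $\Pi$ be the projection onto $S$ along $\gamma_0$. In the model, $\Pi X$ is a Brownian motion. Put $\rho=2\Lambda_2r$, start in $B(0,\Lambda_2r)$, and stop at the time $\sigma$ when $\ell(X)=\rho$ or $|\Pi X|=1$. It\^o's formula for $\ell^2$ gives $\E\sigma\le C\rho^2$. Hence $\E|\Pi X_\sigma|^2\le C\rho^2$, and the second alternative has probability at most $C\rho^2$. By (b), we may expand $v$ to first order on the hyperplane $\{\ell=\rho\}$. This yields
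\[
v(X_0)=\E v(X_\sigma)=\text{const}+\ip{b'}{\Pi X_0}+O(C_1\rho^2),
\]
where $|b'|\le C_1$. Since $\Pi\gamma_0=0$, \eqref{excess} follows.

Put $\theta=\alpha/12$ and $\eps=\theta/10$. Choose $\kappa_1$, and then $n_*$, so that \eqref{uncov} has the following consequence. If a nondecreasing function $F$ satisfies $F(r)\le C_1(r/R)^\vartheta F(R)$, with $\vartheta\le2$, in all short windows contained in $[\rho,\rho_1]$, then
\begin{equation}\label{iter}
F(\rho)\le C_q\,\rho^{-\eps}(\rho/\rho_1)^\vartheta F(\rho_1).
\end{equation}
By \eqref{excess}, this applies to $O$ with $\vartheta=1$. Thus $O(\rho)\le C_q\rho^{1-\eps}$ at all points of $\Sigma\cap\mathcal T_q$ near $x_0$. For the rest of this step, $C$ may depend on $q$, and $\delta=2^{-J}$ is small.

\smallskip\noindent\emph{(6b) Most points are flat.} Take the origin at $x_0$, and write $x=(x',\ell(x))$ with $x'\in S$. Near $x_0$, the lower boundaries of $D$ and of $D_\delta=\{\varphi\le\delta^{-1/4}\}$ are the graphs of convex functions $\psi$ and $\psi_\delta$. We have $\nabla\psi(0)=0$, and $\psi_\delta\downarrow\psi$ as $\delta\to0$. So the slopes of $\psi_\delta$ are uniformly small near $0$.

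Since $\partial_s\varphi_s=-\frac12|\nabla\varphi_s|^2$, for $x\in\mathcal T_q$ we have
\[
\varphi(J_{\delta^6}x)\le\varphi_{\delta^6}(x)\le C+C\sum_{j\le3J}\varkappa(x,2^{-j})^2\le CJ^2 .
\]
Also $|J_{\delta^6}x-x|\le CJ\delta^3$. Therefore $\psi(x')\le\psi_\delta(x')\le\psi(x')+2\delta^2$ for $x\in\partial D\cap\mathcal T_q$.

Call $x\in\partial D$ \emph{flat} if $\partial\psi_\delta(B(x',\delta))$ has diameter at most $\delta^{1/2}$. By convexity, the diameter of $\partial\psi_\delta(B(y',2\delta))$ is at most $C/\delta$ times the mean of $\psi_\delta-\psi_\delta(y')$ over $B(y',8\delta)$. The integral of this bound in $y'$ is at most $C\delta$, because the measure $\Delta\psi_\delta$ has bounded mass. So the $\delta$-neighbourhood in $S$ of the non-flat points has measure at most $C\delta^{1/2}$. With $r=\delta^3$, the non-flat points are covered by $C\delta^{1/2}r^{1-d}$ balls of radius $r$ centred on $\partial D$.

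\smallskip\noindent\emph{(6c) The error at a flat point.} Let $x\in\Sigma\cap\mathcal T_q$ be flat, and let $\nu_x$ be an inner unit normal to the graph of $\psi_\delta$ above $x'$. For every unit vector $w\perp\nu_x$, the point $x+\delta w+2\delta^{3/2}\nu$ belongs to $D_\delta$. Using it in \eqref{vi} gives
\[
|\ip w{dK}|\le C\delta^{1/2}\,d|K|+C\delta^{-5/4}\,dt\qquad\text{while }X\in B(x,\Lambda_1\delta^2).
\]
Put $\gamma'=H(x)\nu_x$, and let $b\perp\gamma'$, so that $H(x)^*b\perp\nu_x$. Let $\rho\in[\delta^3,\delta^2]$. By (H2) and Lemma \ref{exit}, along \emph{every} solution stopped on leaving $B(x,\Lambda_1\rho)$,
\begin{equation}\label{lin}
\E\int|\ip b{H(X)\,dK}|\le C|b|\rho\,\delta^{\alpha/2}\le C|b|\rho^{1+2\theta}.
\end{equation}

Define $F(\rho)=\min_{b\perp\gamma'}\osc_{B(x,\Lambda_1\rho)}(u-b)+\rho^{1+\theta}$. The set $D\cap B(x,\rho)$ contains a ball of radius $c'\rho$, so a minimizer satisfies $|b|\le CO(\rho)/\rho\le C\rho^{-\eps}$. By \eqref{lin}, the function $(u-b)/F(\rho)$ has defect at most $C\rho^{\theta-\eps}\le\eta$. Hence \eqref{excess} and \eqref{iter}, with $\vartheta=1+\theta$, give
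\[
F(r)\le C\delta^{-3\eps}\,\delta^{1+\theta}\,\delta^{2-2\eps}=Cr\delta^{\theta-5\eps}.
\]
Take $\rho(x)\equiv r$ in \eqref{sum}. Using \eqref{lin} again, we find
\begin{equation}\label{blocks}
|\Delta_i|\le Cr\delta^{\theta-5\eps}\ \text{ if $x_i$ is flat},\qquad|\Delta_i|\le Cr\delta^{-3\eps}\ \text{ in all cases}.
\end{equation}

\smallskip\noindent\emph{(6d) Counting visits.} Let $y\in\partial D$ be near $x_0$, with inner unit normal $n$, and put $|z|_0^2=\ip{a_0^{-1}z}z$. The function $\ip nz|z|_0^{-d}$ is annihilated by $\operatorname{tr}(a_0D^2\cdot)$, and its gradient never vanishes. Put $\beta=d-1-\eps$. For small $\eta_1>0$, it follows that
\[
\Phi(z)=\big((\ip nz+\eta_1|z|_0)\,|z|_0^{-d}\big)^{\beta/(d-1)}
\]
satisfies $\Phi\asymp|z|^{-\beta}$ and $\operatorname{tr}(a_0D^2\Phi)\le-c'|z|^{-\beta-2}$ on $\{\ip nz\ge0\}\setminus\{0\}$.

For $z\in D$ near $y$, set $\Psi(z)=\int_r^1\Phi(z-y+s\gamma_0)\,ds$ and $\varrho=r+|z-y|$. Since $|z-y+s\gamma_0|\asymp|z-y|+s$, we have
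\begin{gather*}
|\nabla\Psi|\le C\varrho^{-\beta},\qquad|D^2\Psi|\le C\varrho^{-\beta-1},\\
\ip{\gamma_0}{\nabla\Psi}\le-c'\varrho^{-\beta},\qquad\operatorname{tr}(a_0D^2\Psi)\le-c'\varrho^{-\beta-1},
\end{gather*}
with constants independent of $q$ and $r$. By \eqref{cone} and the continuity of $a$ and $H$, in a small fixed ball around $x_0$ the drift of $\Psi(X)$ is at most $-c'\varrho^{-\beta-1}\,dt-c'\varrho^{-\beta}\,d|K|$. Take $B_0$ to be half of that ball. As $X_0\in\Int D$, $\Psi(X_0)$ is bounded uniformly in $y$ and $r$. Hence, up to the exit from the larger ball,
\[
\E\int1_{B(y,2r)}(X)\,(r^{-2}\,dt+r^{-1}\,d|K|)\le Cr^{d-2-\eps}.
\]
On $[\sigma_i,\sigma_i']$ the path moves by $r$. So, if $x_i\in B(y,r)$, this interval contributes at least $c'$ to the integral in conditional expectation. The expected number of such $i$ is therefore at most $Cr^{d-2-\eps}$.

Summing over the coverings and using \eqref{blocks}, we obtain
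\[
|\E Y_\tau-Y_0|\le C\delta^{\theta-8\eps}+C\delta^{1/2-6\eps},
\]
which tends to $0$ with $\delta$.

\step{Step 7. Conclusion.}
In every case $x_0$ is regular, so $\Sigma=\emptyset$. Thus $Y$ is a martingale along every solution starting at any $x\in D_*$, and
\[
u(x)=\E\int_0^\infty e^{-\lambda t}\phi(X_t)\,dt .
\]
As $\lambda$ and $\phi$ are arbitrary, the one-dimensional marginals are determined by $x$. Conditioning then determines the law of $X$, and hence that of $(X,K,M)$. By Proposition \ref{comp}, this law depends continuously on $x\in D_*$.

If $D$ is unbounded, stop a solution when it leaves a ball of radius $R$ around its starting point. Continue it, using the laws just constructed, as a solution for $\varphi$ restricted to the concentric ball of radius $2R$. This shows that the stopped law is unique. Let $R\to\infty$.
\end{proof}

In general, the solutions in increasing balls can be patched together up to an explosion time. Under the hypotheses of \cite{GRR} on $\varphi$ there is no explosion.

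\begin{corollary}
Assume (H1)--(H3), with $H$ uniformly continuous. Suppose that $\Dom\varphi=D$, that $|\varphi(x)-\varphi(y)|\le L+L|x-y|$ on $D$, and that every point of $D$ is within a fixed distance of a ball of fixed radius contained in $D$. Then, for every $x_0\in D$, \eqref{svi} has a weak solution, and it is unique in law.
\end{corollary}

\begin{proof}
Near each point of $D$, the interior ball gives a cone of fixed aperture on which $\ip\xi v\le C|v|$ for all nearby subgradients $\xi$. As in Lemma \ref{chart}, (C3) holds in balls of fixed radius with fixed constants. Moreover, $\varkappa(x,r)\le C$ for $x\in D$ and $r\le1$. So the variation of $K$ is bounded over any interval on which time and the input vary by less than a small fixed amount. This excludes explosion.
\end{proof}

\subsection{The restriction on the initial point}

For $H=I$ and Lipschitz coefficients, uniqueness holds from every point of $D$ \cite{Ce}. This is no longer true when $H$ is not symmetric.

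\begin{proposition}\label{counter}
Let $d=3$, $f=0$, $g=I$ and $\beta,\theta>0$. There are a constant matrix $H$, with $H-I$ antisymmetric of norm $\theta$, and a potential $\varphi$ with bounded domain, on which $\varphi(x)\asymp|x|^{-\beta}$, such that \eqref{svi} has a continuum of mutually singular solution laws starting at $0\in D$.
\end{proposition}

\begin{proof}
Write $x=(v,z)\in\R^2\times\R$. Let $\mathsf R$ be the rotation of $\R^2$ by $\pi/2$, and put $H_2=I-\theta\mathsf R$ and $H=\operatorname{diag}(H_2,1)$. For $A_0=\operatorname{diag}(2/\theta,a_2)$ with $a_2>0$ small, the matrix $H_2A_0+\mathsf R$ has negative determinant. Choose $\omega>0$ so that the positive eigenvalue $\mu$ of $-\omega(H_2A_0+\mathsf R)$ lies in $]1,1+\beta/2[$.

Put $A(s)=\omega e^{\omega s\mathsf R}A_0e^{-\omega s\mathsf R}$. In the rotating frame one sees that the equation $v'=-H_2A(s)v$ has a solution $e^{\mu s}w(s)$ with $|w|=1$. Its propagator from $s'$ to $s\ge s'$ is bounded by $Ce^{\mu(s-s')}$. Define
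\[
\varphi(v,z)=\frac{z^{-\beta}}\beta+\frac{z^{-\beta-2}}2\ip{A(\log z)v}v\qquad\text{for }|v|\le c_*z,\ 0<z\le1,
\]
and $\varphi=+\infty$ elsewhere. Its Hessian is $z^{-\beta-2}[\operatorname{diag}(A,\beta+1)+O(c_*)]$. So (H1) holds when $c_*$ is small.

Fix $\lambda\in[0,1]$. Start solutions at the points $(\lambda e^{\mu s_n}w(s_n),e^{s_n})$, where $s_n\to-\infty$. Put $(\tilde v,\tilde z)=X-W$ and $s=\log\tilde z$. For some $\eps\in\,]0,\mu-1]$, there is a.s.\ a time $t_0(W)>0$ such that $|W_t|\le t^{(\mu+\eps)/(\beta+2)}$ for $t\le t_0$.

Suppose that $t\le t_0$, $\tilde z$ is small, $\tilde z^{\beta+2}\ge t$ and $|\tilde v|\le2\tilde z^\mu$. As long as this holds, $X$ stays in $\Int D$ and
\[
\frac d{dt}\tilde z^{\beta+2}=\beta+2+O(e^{\eps s}),\qquad\frac{d\tilde v}{ds}=-H_2A(s)\tilde v+O(e^{(\mu+\eps)s}).
\]
Variation of constants gives $|e^{-\mu s}\tilde v-\lambda w(s)|\le Ce^{\eps s}$. So the assumed bounds persist on an interval that depends only on $W$. By Proposition \ref{comp}, a limit in law is a solution starting at $0$. It satisfies $|v_t|/z_t^\mu\to\lambda$ a.s.\ as $t\downarrow0$, and $\lambda$ is arbitrary.
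\end{proof}

\section{Annex}

\subsection{Results quoted from the literature}

In the first three statements, $X=X_0+M+V$, where $M$ is a continuous martingale with $c^{-1}I\le d\langle M\rangle/dt\le cI$ and $V$ is continuous and of bounded variation. Constants depend only on $d$, $c$ and $\lambda$.

\begin{itemize}
\item \emph{Krylov's estimate} \cite{Kr}. If $t$, $|X_t-X_0|$ and $|V|_t$ are at most $\lambda$ up to a stopping time $\sigma$, then $\E\int_0^\sigma1_A(X)\,dt\le C|A|^{1/(d+1)}$ for every Borel set $A$.
\item \emph{Support theorem} \cite[Chapter I]{Ba}. For $t_0\le\lambda$ and $|v|\le\lambda$, we have $\PP(\sup_{t\le t_0}|M_t-tv|<1/\lambda)\ge c'$.
\item \emph{Krylov--Safonov estimate} \cite[Chapter V]{Ba}, combined with the support and Girsanov theorems. Let $O$ be a convex set of diameter at most $\lambda$, containing $X_0$. Suppose $|dV|\le\lambda\,dt$ while $X$ is within distance $1/\lambda$ of $O$. Then, with probability at least $c'$, $X$ hits a given compact set $A\subset O$ with $|A|\ge1/\lambda$ before it leaves that neighbourhood.
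\item \emph{Stroock--Varadhan} \cite{SV2}. If $a$ is as in (H3) and the drift is Borel with at most linear growth, the martingale problem is well posed and Feller. The same uniqueness holds for solutions stopped on leaving a ball.
\item \emph{Fort's theorem} \cite{Fo}. An upper semicontinuous map from a nonempty complete metric space to the compact subsets of $\R^d$ has a point of continuity.
\end{itemize}

\subsection{A priori estimates}

Here $f=0$, and all balls lie in a chart. Constants depend on $d,c,c_0,C_0$ and on the parameters shown, but not otherwise on $\varphi$.

\begin{lemma}\label{exit}
The exit time $\tau$ from $B(x,\rho)$ satisfies $\E\tau\le C\rho^2$ and $\E|K|_\tau\le C\rho$.
\end{lemma}

\begin{proof}
By (C1), the drift of $(\ell(X-x)+2\rho)^2$ is at least $c'\,dt+c'\rho\,d|K|$.
\end{proof}

\begin{lemma}\label{tame}
There is a constant $C_*$ with the following property. Almost surely, for every $0<t_1<t_2$, there is $q<\infty$ such that
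\[
\sum_{j=1}^n\varkappa(X_t,2^{-j})\le C_*n+q\qquad\text{for all }n .
\]
This holds at all times $t\in[t_1,t_2]$ at which $X_t$ lies in the inner half of the chart and $\ell(y-X_t)\ge-\frac{c_0}{2c}|y-X_t|$ for all $y\in D$. Moreover, almost surely $X_t\in D_*$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $\theta_j(t)=2^j\sup_{t-4^{-j}\le s\le t}|M_t-M_s|$, with $M=0$ at negative times. For $t$ as in the statement and $s<t$ close to $t$, (C1) gives
\[
c_0|K|_{[s,t]}-|M_t-M_s|-L(t-s)\le\ell(X_t-X_s)\le\tfrac{c_0}{2c}\big(|M_t-M_s|+c|K|_{[s,t]}\big).
\]
So, for small $r=2^{-j}$, both $|K|_{[t-r^2,t]}$ and the oscillation of $X$ on $[t-r^2,t]$ are at most $Cr(\theta_j(t)+Lr)$. At some time $s$ in this interval there is $\xi\in\partial\varphi(X_s)$ with $r^2|\xi|\le|K|_{[t-r^2,t]}$. By \eqref{kap},
\[
\varkappa(X_t,2^{-j})\le C\theta_j(t)+CL2^{-j}.
\]

Choose $t'\in4^{-n}\mathbb Z$ with $t\le t'<t+4^{-n}$. Put $I_i=[t'-2\cdot4^{-i},t'-2\cdot4^{-i-1}]$ for $i<n$, and $I_n=[t'-2\cdot4^{-n},t']$. Then
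\[
\sum_{j\le n}\theta_j(t)\le2\sum_{i\le n}2^i\osc_{I_i}M .
\]
The intervals do not overlap, so the exponential of the right side has expectation at most $C^n$. A union bound over $t'$ and the Borel--Cantelli lemma give $\sum_{j\le n}\theta_j(t)\le Cn+q$ for all $n$ and all $t\le t_2$. This proves the first assertion.

For the second, argue on each path with a chart centred at $X_t\in\partial D$. There $\ell(y-X_t)\ge0$ on $D$ by Lemma \ref{chart}.
\end{proof}

In the next two lemmas, $\kappa\ge1$, $0<\eps<1$, the scale $r$ is $\kappa$-good at $x$, and $z=J_{r^2}x$. We put $\lambda=C_2\kappa$, where $C_2$ is a large constant, and
\[
\Lambda(\kappa)=3\lambda,\qquad B=B(x,\Lambda(\kappa)r),\qquad Q(x,r)=B(x+\lambda re,r).
\]
By (C2), $\varphi\le\varphi(z)+C\kappa$ on $Q(x,r)$. On this ball we also have $\ell(\cdot-x)\ge\max\{r,c_0|\cdot-x|/4\}$. In the proofs we scale so that $r=1$.

\begin{lemma}\label{hit}
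Let $A\subset B$ be compact, with $|A|\ge\eps r^d$ and $\varphi\le\varphi(z)+1/\eps$ on $A$. Every solution starting at $y\in B(x,\kappa r)$ has the following property. With probability at least $c'(\kappa,\eps)$, it hits $A$ before it leaves $B$ and before $\ell(X)$ falls below $\min\{\ell(y),\min_A\ell\}-\eps r$.
\end{lemma}

\begin{proof}
Let $t_0=\eps/2$. With probability at least $c'$, $|M_t-\lambda te/t_0|<\eps/2$ on $[0,t_0]$. On this event, (C3) gives $c|K|_{t_0}\le C\kappa+c_0\lambda/4$. If $C_2$ is large, $X$ stays in $B(x,2\lambda)$ and $X_{t_0}\in B(z+\lambda e,c_0\lambda/2)$. By (C1), $\ell(X)\ge\ell(y)-\eps$ during this time.

For a suitable $C(\kappa,\eps)$, the convex set
\[
B\cap\{\varphi\le\varphi(z)+C(\kappa,\eps)\}\cap\{\ell\ge\min\{\ell(y),\min_A\ell\}\}
\]
contains $A$ and $B(z+\lambda e,3c_0\lambda/4)$. On this set $\varphi\ge\varphi(z)-\kappa|\cdot-z|$ as well, so the subgradients are bounded away from its boundary. An inner parallel set at a small distance $c'(\kappa,\eps)$ still contains $X_{t_0}$ and half of the measure of $A$. Apply the Krylov--Safonov estimate to it.
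\end{proof}

\begin{lemma}\label{fat}
Let $v$ have defect at most $\eta$ and oscillation at most $O$ in $B$, and let $y\in D_*\cap B(x,\kappa r)$. Then there is a compact set $A\subset B$ with $|A|\ge c'(\kappa,\eps)r^d$ on which
\[
v\ge v(y)-\eta-\eps O,\qquad\varphi\le\varphi(z)+C(\kappa,\eps),\qquad\ell\ge\ell(y)-\eps r .
\]
\end{lemma}

\begin{proof}
Take the solution from $y$ given by the definition of the defect. Let $\sigma$ be the first time when $|M|=\eps/2$, and choose $t_0\le\eps/2$ with $\PP(\sigma<t_0)\le\eps/4$. Up to $\sigma\wedge t_0$, (C3) and (C1) give $|K|\le C\kappa$, $X\in B$ and $\ell(X)\ge\ell(y)-\eps$.

For each $t\le t_0$, the first inequality in the statement holds at $X_{t\wedge\sigma}$ with probability at least $\eps$. By \eqref{vi}, $\int_0^{\sigma\wedge t_0}(\varphi(X)-\varphi(z))_+\,dt\le C(\kappa)$. So, for large $C(\kappa,\eps)$, the second inequality fails for a time of at most $\eps t_0/4$. The expected time during which all three hold is therefore at least $\eps t_0/2$, and Krylov's estimate concludes the proof.
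\end{proof}

\begin{lemma}\label{limit}
Let the data converge as in Proposition \ref{comp}, with $a_n\to a$. Let $v_n$ be uniformly bounded functions on an open set $V$. Suppose that their defects for the $n$-th data, in small balls of radius $\rho$ contained in $V$, are at most $C\rho^2+o(1)$.

Then there are a subsequence and a continuous function $v$ on $D_*\cap V$ such that $v_n(y_n)\to v(y)$ whenever $y_n\in(D_n)_*$ and $y_n\to y\in D_*\cap V$.

If $V$ is the interior of a ball in which the defects tend to $0$, then from each point of $D_*\cap V$ there starts a solution along which $v(X)$, stopped on leaving any smaller ball, is a martingale.
\end{lemma}

\begin{proof}
In the setting of Lemma \ref{fat}, normalize so that $0\le v\le O$. If $v>O/2$ somewhere in $B(x,r)$, then Lemma \ref{fat} with $\eps=1/4$, followed by Lemma \ref{hit}, gives $v\ge c'O-2\eta$ on all of $B(x,r)$. In either case,
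\[
\osc_{B(x,r)}v\le(1-c'(\kappa))\osc_Bv+2\eta .
\]
At a point $x\in D_*$ there are arbitrarily small scales that are $\kappa$-good for $\varphi_n$ when $n$ is large, with $\kappa$ fixed. Using the charts of Lemma \ref{chart}, we obtain
\[
\lim_{\rho\to0}\limsup_n\osc_{B(x,\rho)}v_n=0 .
\]
A diagonal argument on a countable dense subset of $V\cap\Int D$ proves the first assertion.

For the second, let $X^n$ be the solutions given by the definition of the defect, stopped on leaving a smaller ball. For $s<t$ and $A\in\mathcal F_s$, the quantity $|\E[(v_n(X^n_t)-v_n(X^n_s))1_A]|$ is at most twice the defect. Pass to a limit solution $X$ in the Skorohod representation. It stays in $D_*$ by Lemma \ref{tame}, so $v_n(X^n)\to v(X)$. The exit times converge for all but countably many radii, and the martingale property follows.
\end{proof}

\subsection{The estimate at a vertex}

Let $d\ge2$ and $f=0$. Suppose that $B(0,2R/c_0)$ lies in a chart and that $\ell(y)\ge c_0|y|$ on $D$. The origin need not belong to $D$. Put $\Omega_s=D_*\cap\{\ell\le s\}$, and let $T_s$ be the hitting time of $\{\ell=s\}$.

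Let $p(s,s')$ be the infimum, over solutions starting in $D_*\cap\{\ell\ge s\}$, of the probability of reaching $\{\ell\ge s'\}$ before the origin. This function is supermultiplicative. Let $G(s,s')$ be the number of dyadic scales in $[s,s']$ that are $\kappa_0$-good at $0$.

\begin{proposition}\label{vertex}
Let $\kappa_0$ be large enough. There are $\eps_0,\gamma,c',C>0$, depending only on $d,c,c_0,C_0$ and $\kappa_0$, such that
\begin{equation}\label{plow}
p(s,s')\ge c'(s/s')^{1-\eps_0},\qquad s\le s'\le R,
\end{equation}
and such that the following holds. Let $v$ be continuous on $\Omega_R$, with oscillation at most $1$. Suppose that, for all $s\le R$ and $y\in\Omega_s$, the inequality $|\E v(X_\sigma)-v(y)|\le s/R$ holds
\begin{itemize}
\item[(a)] for some solution starting at $y$, and all stopping times $\sigma\le T_s$;
\item[(b)] for every solution starting at $y$, and all stopping times $\sigma\le T_s\wedge T_0$.
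\end{itemize}
Then, for all $\rho\le R$,
\[
\osc_{\Omega_\rho}v+\rho/R\le C\,2^{-\gamma G(\rho,R)}\,p(\rho,R).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Lower bounds on $p$.} For small $\delta>0$, the function $w(y)=\ell(y)+\delta|y|$ is comparable to $\ell$ on $D$. Since $d\ge2$, (C1) shows that the drift of $w(X)$ is at least $c'\delta\,dt/|X|$. So $w(X)^{1-\eps_0}$ is a submartingale up to $T_0$ when $\eps_0$ is small. This proves \eqref{plow}.

Suppose that no dyadic scale in $[s,2s/c_0]$ is good. By \eqref{kap}, $|\xi|\ge c_0(\kappa_0-1)/(2s)$ for all subgradients on $\{\ell=s\}$. For large $\kappa_0$, $1/\ell(X)$ is then a supermartingale on any interval of such levels. Starting from twice its lower endpoint, the process reaches the top of such an interval first with probability at least $1/2$, whatever its length. Together with \eqref{plow}, this gives $p(s,s')\ge(c')^{1+G(s,s')}$.

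Let $r_0$ be the largest good dyadic scale below $R$, and let $r_{i+1}$ be the largest one below $r_i/\Lambda_0$. Here $\Lambda_0$ is fixed so large that the balls of Lemmas \ref{hit} and \ref{fat} at scale $r_{i+1}$ lie in $\{\ell<r_i\}$. We also take $\kappa_0\ge1/c_0$, so that $\Omega_{r_i}\subset B(0,\kappa_0r_i)$. By the above, $p(r_{i+1},r_i)\ge c_1$ for some $c_1\in\,]0,1/2]$. By \eqref{plow}, there is $n_0$ such that $r_j/r_i\le p(r_j,r_i)/4$ whenever $j\ge i+n_0$. Write $O_i=\osc_{\Omega_{r_i}}v$.

\smallskip\noindent\emph{Step 2. Gain of a fixed factor.} We claim that there are $n_1$ and $\eta>0$ with the following property. If $O_0\le1$ and the errors in (a) and (b) on $\Omega_{r_0}$ are at most $\eta$, then
\[
O_i\le p(r_i,r_0)/4\qquad\text{for some }i\in[n_0,n_1].
\]

Suppose not. Then $O_{n_1}\ge c_1^{n_1}/4$. Call an index $i$ \emph{doubling} if $O_i\ge c_1^2O_{i-1}$. For large $n_1$, at least $n_1/3$ of the indices $i\le n_1$ are doubling. We take $\eta$ so small that $n_1\eta$ is negligible compared with $c_1^{n_1}$, and hence with every $O_i$, $i\le n_1$.

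Subtract from $v$ its value at a point of $\Omega_{r_{n_1}}$, chosen to be the origin if $0\in D_*$. Let $h(y)$ be the infimum, over solutions starting at $y$, of $\PP(T_{r_0}<T_0)$. We construct numbers $1=\lambda_0\le\lambda_1\le\cdots$ such that
\begin{equation}\label{lam}
h\ge\lambda_i(|v|-i\eta)\qquad\text{on }D_*\cap\{\ell=r_i\}.
\end{equation}
Suppose \eqref{lam} holds for $i-1$. Stopping at $T_{r_{i-1}}\wedge T_0$ and using (b), we get $h\ge\lambda_{i-1}(|v|-i\eta)$ on $\Omega_{r_{i-1}}$. So $\lambda_i=\lambda_{i-1}$ is always admissible.

Now let $i$ be doubling. By (a), the level $\{\ell=r_i\}$ contains points $y_0,y_+,y_-$ with $|v(y_0)|\ge O_i/2-2\eta$ and $\pm v(y_\pm)\le\eta$. Apply Lemma \ref{fat} at $y_0$ with $\eps=c_1^2/8$. It gives a set on which $|v|-i\eta\ge O_i/4$. By Lemma \ref{hit}, this set is reached from level $r_i$ before $T_0\wedge T_{r_{i-1}}$ with probability at least $c'$. Together with \eqref{plow}, this yields
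\begin{equation}\label{hlow}
h\ge c_2\lambda_{i-1}O_i\qquad\text{on }\Omega_{r_0}\cap\{\ell\ge r_i/2\}.
\end{equation}

Next apply Lemma \ref{fat} to $\mp v$ at $y_\pm$, with $\eps=c_1^2c_2/4$. It gives sets $A_\pm\subset\{\ell\ge r_i/2\}$ on which $\pm v\le c_2O_i/2$. By \eqref{hlow},
\[
h\ge\lambda_{i-1}(\pm v+c_2O_i/2)\qquad\text{on }A_\pm .
\]
Start any solution at a point $y$ of level $r_i$. Stop it on $A_\pm$, at $T_{r_{i-1}}$ or at $T_0$, whichever comes first. By Lemma \ref{hit}, the first alternative has probability at least $c'$. Using (b), we obtain
\[
h(y)\ge\lambda_{i-1}\big(\pm v(y)-i\eta+c_3O_i\big).
\]
Since $O_i\ge|v(y)|$, we may take $\lambda_i=(1+c_3)\lambda_{i-1}$.

The constants $c_2$ and $c_3$ do not depend on $n_1$. At the last doubling index $i\le n_1$, which is at least $n_0$ when $n_1$ is large, \eqref{hlow} gives
\[
p(r_i,r_0)\ge c_2(1+c_3)^{n_1/3-1}O_i .
\]
For large $n_1$ this is a contradiction, and the claim is proved.

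\smallskip\noindent\emph{Step 3. Iteration.} Put $F_i=O_i+r_i/(\eta R)$. Apply the claim to $v/F_i$, starting from the index $i$. By the choice of $n_0$, it gives $j\in[i+n_0,i+n_1]$ with
\[
F_j\le\tfrac12\,p(r_j,r_i)\,F_i .
\]
At least $G(\rho,R)/C-1$ of the scales $r_i$ lie in $[\rho,R]$, and we iterate along them. By Step 1, the two end portions of $[\rho,R]$ cost only a constant factor in $p$. Supermultiplicativity completes the proof.
\end{proof}

\end{document}
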